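\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\stp}{\mathsf{stop}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title[Continuous maps between substitution tiling spaces]{Continuous maps between substitution tiling spaces: rigidity in dimension one, undecidability in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when one substitution tiling space is a continuous image of another. Between one-dimensional spaces, every map that is not null-homotopic is homotopic to a semiconjugacy of powers of the substitutions. There are finitely many homotopy classes of such maps up to the action of the substitutions, and an algorithm decides whether there are any. In dimension two there is no such algorithm, even for a fixed target whose branch locus has just three points. We prove that it is undecidable whether a given self-similar tiling space, of dimension one or of any other fixed dimension, maps onto the half-hex tiling space. It is likewise undecidable whether a certain fixed power of the half-hex inflation is a topological factor of a given substitution homeomorphism.
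\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The tiling space of a primitive, non-periodic substitution carries two dynamical systems: the translation action and the homeomorphism induced by the substitution. A central theme of the subject is that the bare topology of the space remembers much of this structure. In dimension one, Barge and Diamond (\cite{BD}) extracted a complete homeomorphism invariant from the asymptotic orbits; see \cite{G} for a recent algorithm that finds these orbits. Barge and Swanson (\cite{BS}) showed that if two one-dimensional spaces are homeomorphic then some powers of their substitutions are conjugate, and Kwapisz (\cite{K}) proved rigidity theorems for self-similar tilings of every dimension. Barge and Olimb (\cite{BO}) organized the asymptotic orbits in higher dimensions into the {\em branch locus}, and used rigidity to show, under additional hypotheses, that it is a topological invariant.

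These results are about homeomorphisms. Non-invertible maps are well understood when they commute with translation. A common factor forces the inflation constants of two self-similar tilings to be multiplicatively dependent (Cortez and Durand, \cite{CD}). The existence of a factor map is decidable for minimal substitution subshifts (Durand and Leroy, \cite{DL}), and for constant-shape substitutions of $\Z^d$ with a common expansion (Cabezas and Leroy, \cite{CL}). Rand and Sadun (\cite{RS}) and Julien and Sadun (\cite{JS}) describe more general maps by means of local rules and cohomology classes. But a continuous map can fold each orbit back and forth, with average speed zero, and it can carry a space onto one of higher dimension. The results on factor maps say nothing about such maps.

We consider here the purely topological question: when is one substitution tiling space a continuous image of another?

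For one-dimensional spaces we give a complete answer. Every map that is not null-homotopic is onto, and is homotopic to a map that intertwines powers of the two substitutions. Up to the action of the substitutions there are only finitely many homotopy classes of maps (Theorem \ref{rigidity}). This is the analogue, for arbitrary maps, of the theorem of Barge and Swanson. The inflation constants need not be multiplicatively dependent (Example 1), and the correct form of Cobham's theorem involves all the eigenvalues of the substitution on cohomology (Corollary \ref{cobham}). The existence of a surjection is decidable (Theorem \ref{decidable}).

Our main result is that the question has no algorithmic answer in dimension two (Theorem \ref{undecidable}). The target can be fixed: it is the half-hex tiling space, the first example in \cite{BO}. {\em No algorithm decides whether the tiling space of a given primitive constant-length substitution maps continuously onto the half-hex tiling space.} The same holds for self-similar sources of any fixed dimension, and so for pairs of planar self-similar tiling spaces. It also holds for the factor problem for the substitution homeomorphisms. Undecidable factor problems are familiar for multidimensional shifts of finite type (\cite{JV}), where the space itself performs a computation. Here both spaces are minimal, uniquely ergodic and self-similar, and their languages and cohomology are computable. The computation is carried by the homotopy class of the map.

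The contrast comes from asymptotic structure. A long path in a tiling of the line sees a large ball, and this lets us renormalize any map to one of bounded complexity. A long path in the plane need not see a large ball. The half-hex has three tilings that agree away from the origin, and these make up its branch locus. Away from their orbits the space is a solenoid. Maps to the solenoid come in infinite families, indexed by integer matrices. Such a map lifts to the half-hex only if, near each point sent to the singular orbit, it makes a consistent choice among the three tilings. We arrange that the choice is consistent exactly when an entry of the matrix spells out a halting computation.

Several ideas are borrowed. Simplifying a map by composing it with substitutions and their inverses is the method of \cite{BS}, \cite{K}, \cite{ST} and \cite{DL}; the additional step here is to center the map in the range of a folded orbit. The $2$-adic description of the half-hex is in \cite{BGG}, and its symmetry under $GL_2(\Z)$ was found by Cabezas and Petite (\cite{CP}). Looking for errors in a computation history with a weak device goes back to Hartmanis (\cite{H}). Endrullis, Shallit and Smith (\cite{ESS}) obtained undecidability results from automata that read an integer together with a multiple of it. Our maps are far from injective, and we prove nothing about the homeomorphism problem in higher dimensions. Nor do we determine for which planar targets the question is undecidable.

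Section \ref{sec:background} fixes notation, and Section \ref{sec:definitions} translates continuous maps into symbolic terms. The theorems are stated, with examples, in Section \ref{sec:targets} and proved in Section \ref{sec:proofs}.

\section{Background}\label{sec:background}

Let $Y$ be a minimal $\Z^d$-subshift on which the shift action, $(S^ny)_m:=y_{m+n}$, is free. Its {\em tiling space} $\Omega_Y$ is the quotient of $Y\times\R^d$ by the relation $[S^ny,v]=[y,v+n]$. This is a space of tilings by marked unit cubes, with translation $[y,v]-u:=[y,v+u]$. The path components are the translation orbits. There are uncountably many, and each is dense.

A one-dimensional {\em substitution} $\phi$ will always be primitive and non-periodic. Its subshift is $X_\phi$, the words that occur in $X_\phi$ are {\em legal}, and $\Omega_\phi:=\Omega_{X_\phi}$. The legal words of any given length can be listed by an algorithm. We write $\phi$ also for the induced map of $X_\phi$, in which the image of $x_0$ begins at position $0$. The substitution is {\em proper} if the images of the letters all begin with the same letter and all end with the same letter.

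Changing the tile lengths does not change the topology of $\Omega_\phi$. With the {\em natural lengths}, given by a Perron--Frobenius eigenvector with eigenvalue $\lambda_\phi$, the substitution induces a homeomorphism $\Phi$ of $\Omega_\phi$ with $\Phi[x,0]=[\phi x,0]$ and $\Phi(T-t)=\Phi(T)-\lambda_\phi t$ (\cite{AP}). The homeomorphism induced by a substitution $\psi$ is denoted by $\Psi$.

We use Moss\'e's recognizability theorem (\cite{M}). Every $x\in X_\phi$ has a unique expression $x=S^j\phi(x')$ with $x'\in X_\phi$ and $0\le j<|\phi(x'_0)|$, and there is an $R$ such that $x_{[-R,R]}$ determines $j$ and $x'_0$. Such an $R$ can be found by trying $R=1,2,\ldots$. Iterating, $x$ is cut uniquely into {\em level-$m$ blocks} $\phi^m(c)$, where the letter $c$ is the {\em type} of the block. We also use the Gottschalk--Hedlund theorem (\cite{GH}): a continuous real function on a minimal system whose ergodic sums are bounded has the form $s\circ S-s$ with $s$ continuous.

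The $2$-adic integers and numbers are $\Z_2$ and $\Q_2$, while $\Z$ always means the ordinary integers. The valuation of a $2$-adic vector is the least valuation of its entries.

\section{Definitions and preliminary results}\label{sec:definitions}

Let $X$ be an infinite minimal $\Z$-subshift and let $Y$ be as above. A {\em walk} from $X$ to $Y$ is a continuous map $g:X\to Y$ such that
$$g(Sx)=S^{f(x)}g(x)$$
for a continuous function $f:X\to\Z^d$, the {\em step} of $g$. We write $f(x,n)$, $n\in\Z$, for the ergodic sums of $f$, so that $g(S^nx)=S^{f(x,n)}g(x)$, and call them {\em displacements}. Walks are {\em equivalent}, $g\sim g'$, if $g'(x)=S^{s(x)}g(x)$ for a continuous $s:X\to\Z^d$. A walk is {\em trivial} if it is equivalent to a constant. Composition of walks respects equivalence.

A walk $g$ {\em represents} a map $h:\Omega_X\to\Omega_Y$ if $h[x,t]=[g(x),\rho(x,t)]$ for a continuous $\rho:X\times\R\to\R^d$. Compositions represent compositions, and $\phi$ represents $\Phi$.

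\begin{lemma}\label{walks} Every continuous map $\Omega_X\to\Omega_Y$ is represented by a walk, and every walk represents a map. Maps $h,h'$ are homotopic if and only if their walks are equivalent, and then $h'(T)=h(T)-u(T)$ for a continuous $u:\Omega_X\to\R^d$.
\end{lemma}
\begin{proof} Compose $(x,t)\mapsto h[x,t]$ with the projection $[y,v]\mapsto v+\Z^d$ to the torus. Since $X$ is zero-dimensional, the result lifts to $\R^d$ over $X\times\{0\}$, and hence over $X\times\R$. Call the lift $\rho$. Then $h[x,t]=[g(x,t),\rho(x,t)]$ with $g$ continuous, and $g$ does not depend on $t$ because $Y$ is totally disconnected. As $[Sx,0]=[x,1]$, the map $g$ is a walk with step $\rho(x,1)-\rho(Sx,0)$. Conversely, a walk defines a map by $h[x,t]:=[g(x),tf(x)]$ for $0\le t\le1$.

Two walks that represent the same map are equivalent, with $s$ the difference of the two functions $\rho(\cdot,0)$. The construction above, applied to a homotopy, gives a walk that does not depend on the homotopy parameter. Finally, if $g'=S^sg$, put $u[x,t]:=\rho'(x,t)+s(x)-\rho(x,t)$. This is well defined because the action is free, and $h'=h-u$ is homotopic to $h$.
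\end{proof}

\begin{lemma}\label{straighten} Let $\Psi$ be a homeomorphism of $\Omega_Y$ with $\Psi(T-v)=\Psi(T)-\lambda v$ for some $\lambda>1$, natural lengths being allowed if $d=1$. If $h:\Omega_\phi\to\Omega_Y$ is such that $h\Phi^a$ is homotopic to $\Psi^bh$, with $a,b\ge1$, then $h$ is homotopic to a map $h'$ with $h'\Phi^a=\Psi^bh'$. If $h$ is represented by a surjective walk, then $h'$ is onto.
\end{lemma}
\begin{proof} By Lemma \ref{walks}, $h\Phi^a=\Psi^bh-u$ with $u$ continuous. The function $u':=\sum_{k\ge0}\lambda^{-b(k+1)}u\circ\Phi^{ak}$ satisfies $\lambda^bu'=u+u'\circ\Phi^a$, so $h':=h-u'$ has the required property. If the walk is onto, there is an $R$ such that every tiling in $\Omega_Y$ is a translate, by at most $R$, of a tiling in the image of $h'$. That image is invariant under $\Psi^{-b}$, so $R$ can be replaced by $\lambda^{-bn}R$ for every $n$. The image is therefore dense, and it is closed.
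\end{proof}

If $d=1$, the {\em trace} of a walk $g$ is the function that assigns to $x$ the integer $f(x)$ together with the word that $g(x)$ shows between the positions $0$ and $f(x)$, inclusive.

\begin{lemma}\label{trace} Suppose that $d=1$. A walk is trivial if and only if its displacements are bounded. A map is onto if and only if its walk is non-trivial. Two non-trivial walks with the same trace are equal.
\end{lemma}
\begin{proof} A trivial walk has bounded displacements, and a map that it represents has its image in one orbit. If the displacements are bounded then $f=s\circ S-s$ with $s$ continuous. By minimality $s$ is constant modulo $1$, so we may take it to be integer valued. Then $S^{-s}g$ is $S$-invariant, hence constant.

Now let $g$ be non-trivial. The open set $U_M:=\{x:f(x,n)>M\text{ for some }n\in\Z\}$ is non-empty for each $M$, since $f(S^nx,-n)=-f(x,n)$. It is also dense. Indeed, given a non-empty open $V$, every point enters $V$ within some fixed number $J$ of steps, and a point of $U_{M+J\max|f|}$ is then in $V\cap U_M$. The same applies to $-f$. By Baire's theorem, $f(x,\cdot)$ is unbounded above and below for a dense set of $x$. For such an $x$ the trace determines $g(x)$, and a map represented by $g$ sends the orbit of $[x,0]$ onto an entire orbit. The remaining assertions follow.
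\end{proof}

For a substitution $\psi$, let $\ell_m^-$ and $\ell_m^+$ be the least and the greatest length of a level-$m$ block.

\begin{lemma}\label{deep} Suppose that the $\psi$-image of each letter contains every letter. There is a computable $C$ such that, for all $m$, we have $2\ell_m^+\le\ell_{m+1}^+\le C\ell_m^+$ and $\ell_m^+\le C\ell_m^-$, and the position and type of the level-$m$ block of $y\in X_\psi$ that contains $i$ are determined by the restriction of $y$ to $[i-C\ell_m^+,i+C\ell_m^+]$.
\end{lemma}
\begin{proof} Let $C:=\max(R,\ell_1^+)$, with $R$ the recognizability constant. The inequalities follow from $\ell_1^-\ge2$ and $\ell_{m}^-\ge\ell_{m-1}^+$. The level-$(k+1)$ block that contains $i$ is determined by the level-$k$ blocks that meet $[i-R\ell_k^+,i+R\ell_k^+]$. So the radius needed at level $m$ is at most $R\sum_{k<m}\ell_k^+\le R\ell_m^+$.
\end{proof}

We say that $i$ is {\em $m$-deep} in an interval $I$ if $[i-C\ell_m^+,i+C\ell_m^+]\subset I$. The points that are $m$-deep in $I$ form an interval.

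\section{One- and two-dimensional targets}\label{sec:targets}

We begin with a map that is very unlike a factor map.

\smallskip
\noindent\textbf{Example 1: A folded tiling space.}
\smallskip

Let $\psi$ be proper, and double its alphabet to letters $c^+,c^-$. If $\psi(c)=c_1\cdots c_k$, put $P:=c_1^+\cdots c_k^+$ and $\bar P:=c_k^-\cdots c_1^-$, and define
$$\phi(c^+):=P\bar PP,\qquad \phi(c^-):=\bar PP\bar P.$$
Read $c^+$ as crossing the tile $c$ to the right and $c^-$ as crossing it to the left. Then $\phi^n(c^\pm)$ describes a journey from one end of $\psi^n(c)$ to the other that never leaves this word. The substitution $\phi$ is primitive. It is non-periodic, because the words $\phi^n(c^\pm)$ have equal lengths while their net displacements $\pm|\psi^n(c)|$ diverge.

The blocks of $x\in X_\phi$ that contain the origin thus give a nested sequence of words $\psi^n(c)$, each with a marked current position. As $\psi$ is proper, the surroundings of these words are forced out to a growing distance, and in the limit we obtain $g(x)\in X_\psi$. The map $g$ is a non-trivial walk with step $\pm1$. So $\Omega_\phi$ maps onto $\Omega_\psi$, although $\lambda_\phi=3\lambda_\psi$. For $\psi:0\mapsto001,\ 1\mapsto01$, the numbers $\lambda_\psi$ and $3\lambda_\psi$ are multiplicatively independent.

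\begin{theorem}\label{rigidity} Let $\phi$ and $\psi$ be primitive, non-periodic, one-dimensional substitutions. Every continuous map $h:\Omega_\phi\to\Omega_\psi$ that is not null-homotopic is onto, and is homotopic to a map $h'$ with
$$h'\circ\Phi^a=\Psi^b\circ h'$$
for some $a,b\ge1$. There is a finite set of maps $h_i$ such that every such $h$ is homotopic to $\Psi^mh_i\Phi^n$ for some $i$ and some $m,n\in\Z$.
\end{theorem}

\begin{corollary}\label{cobham} If $\Omega_\phi$ maps onto $\Omega_\psi$, then $\lambda_\psi^b$ is an eigenvalue of $(\Phi^a)^*$ on $\check H^1(\Omega_\phi;\R)$ for some $a,b\ge1$.
\end{corollary}
\begin{proof} Classes in $\check H^1$ are locally constant functions on the subshift, modulo coboundaries (\cite{Sa}). The natural length gives a class on $\Omega_\psi$ that $\Psi^*$ multiplies by $\lambda_\psi$. Its pull-back is the signed natural length of the step of the walk. This has unbounded sums by Lemma \ref{trace}, so it is a non-zero class. Now apply Theorem \ref{rigidity}.
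\end{proof}

\begin{theorem}\label{decidable} There is an algorithm that, given primitive, non-periodic, one-dimensional substitutions $\phi$ and $\psi$, decides whether $\Omega_\psi$ is a continuous image of $\Omega_\phi$.
\end{theorem}

{\em Sketch of proof:} Over a level-$n$ block of the source, a walk sweeps out an interval of the target, and the lengths of these intervals are comparable for all the blocks. We move to the midpoint of the interval and desubstitute the target until the interval has bounded length. Only finitely many walks can result, and a repetition among them gives Theorem \ref{rigidity}. The repetition also gives a recursion for the walk, and the existence of a continuous solution of this recursion can be decided. The details are in Section \ref{sec:proofs}.

\smallskip
\noindent\textbf{Example 2: The half-hex.}
\smallskip

In a half-hex tiling the tiles pair up into hexagons centered on a lattice. Each hexagon is divided along one of its three diagonals. After a linear change of coordinates the tiling space is $\Omega_H$, where $H$ is the following minimal $\Z^2$-subshift (\cite{BGG}, \cite{CP}).

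The {\em colors} are the three non-zero elements of $(\Z/2)^2$. If $z\in\Q_2^2\setminus\{0\}$ has valuation $k$, let $\col(z):=2^{-k}z \bmod 2$. This function is locally constant and invariant under multiplication by non-zero scalars, and it takes all three values in every neighborhood of $0$. Then $H$ consists of the colorings $y$ of $\Z^2$ for which there is a $z\in\Z_2^2$ with
$$y_n=\col(z+n)\quad\text{whenever } z+n\ne0.$$
The coloring $y$ is non-constant on exactly one coset of $2\Z^2$, namely that of $-z$. Repeating this observation on that coset shows that $y$ determines $z=:\pi(y)$. The map $\pi:H\to\Z_2^2$ is continuous and $\pi(S^ny)=\pi(y)+n$. It is three-to-one over $\Z^2$ and one-to-one elsewhere, and the points where it is one-to-one are dense. The three points over $0$ form the branch locus.

The substitution is given by $(\psi y)_{2n}:=y_n$ and $(\psi y)_m:=m\bmod2$ for $m\notin2\Z^2$. Thus $\pi\psi=2\pi$. The inflation homeomorphism of $\Omega_H$ is $\Psi[y,v]:=[\psi y,2v]$.

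Fix a Turing machine whose halting problem is undecidable.

\begin{theorem}\label{undecidable} There is an integer $r\ge1$ with the following property. For each $d\ge1$ there is an algorithm that assigns to every input of the machine a primitive, non-periodic, self-similar substitution on marked unit $d$-cubes, with tiling space $\Omega$ and induced homeomorphism $\Phi$, for which the following are equivalent:
\begin{itemize}
\item[(i)] the machine halts on the input;
\item[(ii)] the half-hex tiling space $\Omega_H$ is a continuous image of $\Omega$;
\item[(iii)] there is a continuous surjection $h:\Omega\to\Omega_H$ with $h\circ\Phi=\Psi^r\circ h$.
\end{itemize}
In particular, {\rm(ii)} and {\rm(iii)} are undecidable for self-similar tiling spaces of each fixed dimension $d\ge1$.
\end{theorem}

{\em Sketch of proof:} Let $d=1$. The words of the substitution will describe paths in $\Z^3$ that scale by $2^r$, and these give a map $w:X_\phi\to\Z_2^3$. Up to substitution and equivalence, any walk to $H$ lies over an affine function of $w$. For a surjection this function can be normalized to $(w_1,w_2-tw_3)$ with $t\in\Z$. Near a fixed point of $\Phi$, the digits of $w_2$ and $w_3$ follow a finite automaton. While $w_2-tw_3$ vanishes, the automaton is reading either $t$ or a superposition of two shifted copies of $t$, so it can check that $t$ is the history of a halting computation. If it finds an error then two colors accumulate at the fixed point, and the walk cannot be continuous.

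\section{Proofs of the main theorems}\label{sec:proofs}

For Theorems \ref{rigidity} and \ref{decidable} we may replace $\phi$ and $\psi$ by powers. So we assume that the $\phi$-image of each letter contains every legal word of length three, and that $\psi$ is as in Lemma \ref{deep}. Let $X:=X_\phi$ and $Y:=X_\psi$, and let $\Lambda$ be the greatest length of the $\phi$-image of a letter.

\begin{proposition}\label{bounded} There is a number $B$, computable from $\phi$ and $\psi$, with the following property. For each non-trivial walk $g:X\to Y$ there is a non-trivial walk $g'$, with step $f'$, such that $\psi^mg'\sim g\phi^n$ for some $m,n\ge0$ and
\begin{equation}\label{recursion}
g'(\phi^ax)=S^{s(x)}\psi^bg'(x).
\end{equation}
Here $1\le a,b\le B$ and $|f'|,|s|\le B$, and both $s(x)$ and the trace of $g'$ at $x$ depend only on $x_{[-1,2]}$.
\end{proposition}
\begin{proof} Let $f$ be the step of $g$, and let $I_n(x)$ be the smallest interval that contains $f(\phi^nx,k)$ for $0\le k\le|\phi^n(x_0)|$. Let $D_n$ be the greatest of the lengths $|I_n(x)|$. We consider only $n$ so large that level-$(n-1)$ blocks are longer than the window on which the trace of $g$ depends. Then $I_n(x)$, and the restriction of $g(\phi^nx)$ to $I_n(x)$, depend only on $x_{[-1,1]}$.

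The interval $I_{n}(x)$ is a union of at most $\Lambda$ translates of intervals $I_{n-1}(\cdot)$, consecutive ones meeting. One of these has length $D_{n-1}$, because $\phi(x_0)$ contains every legal word of length three. Hence $D_{n-1}\le|I_n(x)|\le\Lambda D_{n-1}$ for all $x$, and so $|I_n(x)|\ge D_n/\Lambda$. The sequence $D_n$ is non-decreasing, and it is unbounded by Lemma \ref{trace}.

For large $n$, let $m=m(n)$ be the largest integer with $(2C+4)\Lambda\ell_m^+\le D_n$. With $B_0:=(2C+4)\Lambda C^2$, Lemma \ref{deep} gives
$$(2C+4)\ell_m^+\le|I_n(x)|\le B_0\ell_m^-\qquad\text{for all }x.$$
Let $\kappa_n(x)$ be the first position of the level-$m$ block of $g(\phi^nx)$ that contains the midpoint of $I_n(x)$, rounded down. Both the midpoint and $\kappa_n(x)$ are $m$-deep in $I_n(x)$, so $\kappa_n(x)$ depends only on $x_{[-1,1]}$. Define $g_n:X\to Y$ by
$$\psi^mg_n(x)=S^{\kappa_n(x)}g(\phi^nx).$$
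This is a walk. If $e:=f(\phi^nx,|\phi^n(x_0)|)$, its step at $x$ is the signed number of level-$m$ blocks of $g(\phi^nx)$ from $\kappa_n(x)$ to $e+\kappa_n(Sx)$. It is non-trivial, since $\psi^mg_n\sim g\phi^n$ and $g\phi^n$ has unbounded displacements.

The positions $\kappa_n(x)$ and $e+\kappa_n(Sx)$, and therefore all those between them, are $m$-deep in the interval $I_n(x)\cup(e+I_n(Sx))$. On this interval $g(\phi^nx)$ is determined by $x_{[-1,2]}$. So the trace of $g_n$ depends only on $x_{[-1,2]}$, and its step has modulus at most $2B_0$. By Lemma \ref{trace}, the $g_n$ lie in a finite set whose size is at most a computable number $B_1$, independent of $g$.

Choose a large $n$ and $1\le a\le B_1$ with $g_n=g_{n+a}=:g'$. Put $m:=m(n)$ and $b:=m(n+a)-m\ge0$. For $y:=g(\phi^{n+a}x)$ we have
$$\psi^mg'(\phi^ax)=S^{\kappa_n(\phi^ax)}y,\qquad\psi^m\psi^bg'(x)=S^{\kappa_{n+a}(x)}y.$$
So \eqref{recursion} holds, with $s(x)$ the signed number of level-$m$ blocks of $y$ from $\kappa_{n+a}(x)$ to $\kappa_n(\phi^ax)$. Both of these positions are $m$-deep in $I_{n+a}(x)\supset I_n(\phi^ax)$. Thus $s(x)$ depends only on $x_{[-1,1]}$, and $|s|\le\Lambda^aB_0$. From $D_{n+a}\le\Lambda^aD_n$ and the maximality of $m$ we get $2^{b-1}<\Lambda^a$.

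It remains to exclude $b=0$. In that case $g\phi^{k+a}\sim g\phi^k$ for all large $k$. Since $m(n)\to\infty$, there is another repetition among the $g_n$ across which $m(n)$ increases. It gives $a',b'\ge1$ with $g\phi^{k+a'}\sim\psi^{b'}g\phi^k$ for all large $k$. Comparing the two expressions for $g\phi^{k+aa'}$, we find $\psi^{ab'}g\phi^k\sim g\phi^k$. But $\psi^{ab'}$ at least doubles the modulus of every displacement, while an equivalence changes displacements by a bounded amount. So $g\phi^k$ has bounded displacements, a contradiction.
\end{proof}

\noindent{\em Proof of Theorem \ref{rigidity}}. The walk $g$ of $h$ is non-trivial by Lemma \ref{walks}, so $h$ is onto by Lemma \ref{trace}. Only finitely many walks $g'$ satisfy the conclusions of Proposition \ref{bounded}, again by Lemma \ref{trace}. By \eqref{recursion} and Lemma \ref{straighten}, each of them represents a map $h_i$ with $h_i\Phi^a=\Psi^bh_i$. The relation $\psi^mg'\sim g\phi^n$ says that $h$ is homotopic to $h':=\Psi^mh_i\Phi^{-n}$, and $h'\Phi^a=\Psi^bh'$.
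\hspace{\stretch{1}} $\square$

\medskip
\noindent{\em Proof of Theorem \ref{decidable}}. There is a finite, computable list of quadruples $(a,b,f,s)$ with the bounds and the locality of Proposition \ref{bounded}. It suffices to decide, for each, whether there is a non-trivial walk $g$ with step $f$ that satisfies \eqref{recursion}.

Fix a quadruple and put $\hat\phi:=\phi^a$, $\hat\psi:=\psi^b$. For $z\in X$ and $0\le j<|\hat\phi(z_0)|$, let
$$e(z,j):=s(z)+f(\hat\phi z,j),\qquad\Theta_{z,j}(y):=S^{e(z,j)}\hat\psi(y).$$
These depend only on $j$ and $z_{[-1,2]}$. Choose $K$ greater than $\max|e|$ and $\max|f|$. If two points of $Y$ agree on $[-k,k]$, with $k\ge K$, then their images under $\Theta_{z,j}$ agree on $[-k-1,k+1]$. In particular $\Theta_{z,j}$ acts on the set of legal words indexed by $[-K,K]$.

If $g$ is a walk with step $f$ that satisfies \eqref{recursion}, then $\bar g(x):=g(x)_{[-K,K]}$ satisfies
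\begin{align}
\bar g(S^j\hat\phi z)&=\Theta_{z,j}\,\bar g(z),\label{C1}\\
s(z)+f(\hat\phi z,|\hat\phi(z_0)|)&=s(Sz)+l(z).\label{C2}
\end{align}
Here $l(z)$ is the signed length of the $\hat\psi$-image of the part of $\bar g(z)$ crossed in going from $0$ to $f(z)$. Equation \eqref{C2} comes from computing $g(\hat\phi Sz)$ in two ways.

Conversely, let $\bar g$ be a locally constant function, with values in the legal words, that satisfies \eqref{C1} and \eqref{C2}. Write $x=x^0$ and $x^i=S^{j_i}\hat\phi(x^{i+1})$. Choose $y^n\in Y$ with central word $\bar g(x^n)$, and form
$$\Theta_{x^1,j_0}\circ\cdots\circ\Theta_{x^n,j_{n-1}}(y^n).$$
By \eqref{C1} and the choice of $K$, the points obtained for $n$ and $n+1$ agree on $[-K-n,K+n]$, whatever the choices. They converge to a point $g(x)$. The map $g$ is continuous, has central word $\bar g$, and satisfies $g(S^j\hat\phi z)=\Theta_{z,j}g(z)$, which includes \eqref{recursion}.

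The equation $g(Sx)=S^{f(x)}g(x)$ holds if $j_0$ is not the last index of its block, by the definition of $e$. If $j_0$ is the last index, the equation holds at $x$ as soon as it holds at $x^1$, by \eqref{C2}. So it holds unless every $j_i$ is a last index. This exception happens at most once on each orbit, so by continuity $g$ is a walk with step $f$.

Next we bound the window on which a solution $\bar g$ of \eqref{C1} depends. Call $(j_0,\ldots,j_{n-1};x^n_{[-1,2]})$ the $n$-address of $x$. It determines the $(n-1)$-address and the word $x_{[-2^n,2^n]}$, and it is determined by $x$ on a computable window. Let $E_n$ be the set of triples $(x_{[-1,2]},\bar g(x),\bar g(x'))$ for which $x$ and $x'$ have the same $n$-address. Then $E_{n+1}\subset E_n$. By \eqref{C1}, the set $E_{n+1}$ is obtained from $E_n$ by an operation that does not depend on $n$. So the sequence is constant from $n=B_2$ on, where $B_2$ is the number of possible triples. For large $n$ the last two entries of each triple in $E_n$ are equal, since $\bar g$ is locally constant. Hence $\bar g(x)$ depends only on the $B_2$-address of $x$.

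We can therefore list all candidates for $\bar g$ and test \eqref{C1} and \eqref{C2} on finitely many legal words. If some candidate passes, we must still decide whether the resulting walk is trivial. Search simultaneously for a locally constant $u$ with $f=u\circ S-u$ and for a displacement of modulus greater than $2\max|s|$. By Lemma \ref{trace} one of the searches succeeds. In the first case the walk is trivial. In the second it is not, because \eqref{recursion} turns a displacement of modulus $M$ into one of modulus at least $2M-2\max|s|$, and so the displacements are unbounded.
\hspace{\stretch{1}} $\square$

\medskip
The rest of the section is devoted to Theorem \ref{undecidable}. From now on $a$ and $b$ denote letters.

\medskip
\noindent\textbf{Computations as integers.}
We may assume that the machine is deterministic and has a one-way infinite tape. Let $\Gamma$ consist of the tape symbols, including the blank $\square$, the pairs (state, tape symbol), and three more symbols: a wall $\#$, a marked blank $\square'$, and a halting symbol $\top$. Let $F:\Gamma^3\to\Gamma$ be the usual local rule that updates a cell from its own content and those of its two neighbors. It treats $\square'$ as a blank, it preserves walls, it erases a head that moves onto a wall, and it writes $\top$ only when the machine halts.

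An input is an initial configuration $v=v_1\cdots v_k\in\Gamma^k$, which contains none of the three extra symbols. For $N>k$ define a sequence $(\gamma_i^N)_{i\ge-1}$ by
\begin{gather*}
\gamma_{-1}=\gamma_0=\#,\qquad\gamma_1\cdots\gamma_N=v\,\square\cdots\square\,\square',\\
\gamma_i=F(\gamma_{i-N-2},\gamma_{i-N-1},\gamma_{i-N})\quad(i>N).
\end{gather*}
This lists the successive configurations on a tape of $N$ cells, separated by walls. If the machine halts then $\top$ occurs in $\gamma^N$ for all large $N$. If it does not, $\top$ occurs in no $\gamma^N$.

Identify $\Gamma$ with a set of positive even integers, all less than some integer $K$. Fix $\mu=2^r\ge K^2+4$ and let $\D:=\{-3,\ldots,\mu-4\}$. None of this depends on $v$. Every element of $\Z_2$ has a unique expansion in base $\mu$ with digits in $\D$.

\begin{lemma}\label{digits} If the $e_n$ are integers with $|e_n|\le\mu-2$ and the $2$-adic sum $\sum_{n\ge0}e_n\mu^n$ lies in $\Z$, then $e_n=0$ for all large $n$.
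\end{lemma}
\begin{proof} The tails $t_n:=\sum_{i\ge n}e_i\mu^{i-n}$ satisfy $t_{n+1}=(t_n-e_n)/\mu$, so they all lie in $\Z$. If $t_n\ne0$ then $|t_{n+1}|<|t_n|$, and if $t_n=0$ then $t_{n+1}=0$.
\end{proof}

We define a finite directed graph whose edges carry labels $(\eta,\xi)\in\D\times\{0,1,K\}$. Its vertices, called {\em states}, are $\iota$, $A$, $B_0,\ldots,B_k$, the pairs in $\Gamma^2$, $\stp$ and $\err$. The {\em regular} edges are as follows, with $\alpha,\beta,\gamma$ ranging over $\Gamma$ and $F:=F(\alpha,\beta,\gamma)$.
$$\begin{array}{lll}
\text{edge}&\text{label}&\\ \hline
\iota\to\iota&(0,0)&\\
\iota\to A,\quad\iota\to B_0&(0,1)&\\
A\to A&(\gamma,0)&\gamma\ne\top\\
A\to\stp&(\top,0)&\\
B_{i-1}\to B_i&(v_i,0)&1\le i\le k\\
B_k\to B_k&(\square,0)&\\
B_k\to(\#,\#)&(\square',K)&\\
(\alpha,\beta)\to(\beta,\gamma)&(F+K\gamma,0)&F\ne\top\\
(\alpha,\beta)\to\stp&(F+K\gamma,0)&F=\top
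\end{array}$$
For each state $q$ other than $\iota$, $\stp$ and $\err$, and each $\eta\in\D$ that is not the first label of a regular edge out of $q$, add an edge $q\to\err$ labeled $(\eta,0)$. Such a $q$ then has exactly one outgoing edge for each $\eta\in\D$. No edge with $\xi\ne0$ lies on a cycle, and the loop at $\iota$ is the only cycle all of whose labels are $(0,0)$.

For a path $P$ that starts at $\iota$ and has labels $(\eta_i,\xi_i)$, $0\le i<n$, put $\eta(P):=\sum\eta_i\mu^i$ and $\xi(P):=\sum\xi_i\mu^i$. Given $t\in\mu\Z$, call $P$ {\em $t$-consistent} if $\eta(P)\equiv t\,\xi(P)\pmod{\mu^n}$. This says that the $\eta_i$ are the first $n$ digits of $t\,\xi(P)$.

\begin{lemma}\label{automaton} The machine halts on $v$ if and only if there is a $t\in\mu\Z$ for which no $t$-consistent path ends at $\err$. In that case $t$ can be chosen so that $\mu^{-n}(t\,\xi(P)-\eta(P))$ is even for every $t$-consistent path $P$ of length $n$.
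\end{lemma}
\begin{proof} Initial segments of consistent paths are consistent, and initial loops at $\iota$ do not affect consistency. Since $\mu\mid t$, the label $\xi_n$ does not affect digit $n$ of $t\,\xi(P)$. So, apart from initial loops, there are exactly two maximal consistent paths. One goes through $A$ and reads the digits $t_1,t_2,\ldots$ of $t$. The other goes through $B_0$. It reads the digits of $t$ until it leaves $B_k$ by a regular edge, at some place $N$, and thereafter it reads the digits of $t(1+K\mu^N)$.

Suppose that $\top$ first occurs in $\gamma=\gamma^N$ at place $m$, and let $t:=\sum_{i=1}^m\gamma_i\mu^i$. The first path reads $\gamma_1,\ldots,\gamma_m$ and ends at $\stp$. The second leaves $B_k$ at place $N$. For $N<i\le m$ it is in the state $(\gamma_{i-N-2},\gamma_{i-N-1})$ and reads $\gamma_i+K\gamma_{i-N}$, so it too ends at $\stp$. For any path $P$, the number $\xi(P)$ has the form $0$, $\mu^i$ or $\mu^i+K\mu^{i'}$. So no carries occur in the product $t\,\xi(P)$, and all its digits are even. This gives the parity statement.

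Conversely, suppose that neither path reaches $\err$. The digits of $t$ are eventually zero by Lemma \ref{digits}, and $0\notin\Gamma$, so the first path ends at $\stp$. Thus there is an $m$ with $t_1,\ldots,t_{m-1}\in\Gamma\setminus\{\top\}$ and $t_m=\top$. The second path now shows that $t_1\cdots t_N=v\,\square\cdots\square\,\square'$ for some $N<m$. For $N<i\le m$, digit $i$ of $t(1+K\mu^N)$ is $t_i+Kt_{i-N}$. A regular label $F+K\gamma$ equals this number only if $\gamma=t_{i-N}$ and $F=t_i$. By induction $t_i=\gamma_i^N$ for $1\le i\le m$. So $\top$ occurs in $\gamma^N$, and the machine halts.
\end{proof}

\noindent\textbf{The substitution.}
There are six {\em moving} letters $\tau_i^\pm$, $i=1,2,3$. The {\em resting} letters are the states of the graph, one letter $p_c$ for each color $c$, and a letter $*$. Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$. Put $\nu(\tau_i^\pm):=\pm e_i$, and $\nu(a):=0$ for resting $a$. Put $\nu^-(\tau_i^-):=e_i$, and $\nu^-(a):=0$ for all other $a$. Let $o:=(-3,-3,0)$.

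The word $\phi(a)=b_0b_1\cdots$ will describe a lattice path that starts at $o+\mu\nu^-(a)$, takes the steps $\nu(b_j)$, and has total displacement $\mu\nu(a)$. The {\em digit} of the occurrence $b_j$ is
$$\delta(a,j):=o+\mu\nu^-(a)+\sum_{i<j}\nu(b_i)-\nu^-(b_j)\in\Z^3.$$
For a resting letter this is the current position, and for a moving letter it is the lower end of the edge being crossed. Let
$$\mathcal B:=\{\delta\in\D\times\D\times\{0,\ldots,\mu-1\}:\delta_1\ne0\text{ or }\delta_3=0\}.$$
Note that $(\delta_1,\delta_2)\ne0$ for every non-zero $\delta\in\mathcal B$. We prescribe the following occurrences of resting letters.
\begin{itemize}
\item[(P)] In $\phi(p_c)$, for each $\delta\in\mathcal B$, one occurrence with digit $\delta$. It is an occurrence of $p_{\col(\delta_1,\delta_2)}$ if $\delta\ne0$, and of $p_c$ if $\delta=0$.
\item[(G)] In $\phi(q')$, for each edge $q\to q'$ labeled $(\eta,\xi)$, one occurrence of $q$ with digit $(0,\eta,\xi)$.
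\item[(H)] In every $\phi(a)$, occurrences of every resting letter with its {\em home} digit. The home of $p_c$ is $(c_1-2,c_2,0)$, where $c_1,c_2\in\{0,1\}$ are the entries of $c$. The home of $\err$ is $(-1,0,0)$, that of every other state is $(-2,1,0)$, and that of $*$ is $o$.
\end{itemize}

To build $\phi(a)$, start with the straight path $(\tau_i^\pm)^\mu$ if $a=\tau_i^\pm$, and with the constant path at $o$ if $a$ is resting. At the moment when this path is at $o$, insert one excursion for each prescribed occurrence. The excursion runs from $o$ to the prescribed digit by a coordinatewise increasing path, places the resting letter, and returns the same way. Add a $*$ at the beginning and at the end of the word.

Finally, pad the words. Fix a large even $M>\mu$. Repeat the resting letters at their homes until each occurs $M$ times, except that $*$ occurs $M+1$ times. Insert pairs $\tau_i^+\tau_i^-$ at $o$ until $\tau_i^+$ and $\tau_i^-$ together occur $2M$ times. This is possible because the difference of their numbers is $0$ or $\pm\mu$, which is even.

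The result has the following properties.
\begin{itemize}
\item[(a)] Each $\phi(a)$ begins and ends with $*$. The letter $b$ occurs in it $M_b+\frac\mu2\langle\nu(a),\nu(b)\rangle>0$ times, where $M_b$ does not depend on $a$. All the words have the same odd length $\lambda$.
\item[(b)] The first two entries of every digit have modulus at most $\mu-2$.
\item[(c)] An occurrence whose digit has first entry $0$ is of type (P) or (G), or is a moving letter in the image of a resting letter, or is $\tau_1^\pm$ with digit $(0,-3,0)$ in $\phi(\tau_1^\pm)$.
\end{itemize}
By (a), $\phi$ is primitive and proper. It is non-periodic: the words $\phi^n(\tau_1^+)$ and $\phi^n(*)$ have the same length while their $\nu$-sums differ by $\mu^ne_1$, and in a periodic sequence such differences are bounded.

Let $X:=X_\phi$. For $x\in X$ write $x=x^0$, $x^n=S^{j_n}\phi(x^{n+1})$ and $a_n:=x_0^n$. The {\em address} of $x$ is the sequence $(a_n,j_n)_{n\ge0}$, in which $a_n$ is the letter with index $j_n$ in $\phi(a_{n+1})$. Every sequence of this kind is the address of a point. Because $\phi$ is proper, the point is unique, and points are close exactly when their addresses have a long common beginning (compare \cite{DHS}). The {\em digits of $x$} are $\delta^n:=\delta(a_{n+1},j_n)$, and we define a continuous map
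$$w=(w_1,w_2,w_3):X\to\Z_2^3,\qquad w(x):=\sum_{n\ge0}\mu^n\delta^n.$$

For $b\in\{\iota\}\cup\{p_c\}$ there is exactly one occurrence of $b$ in $\phi(b)$ with digit $0$. Let $\omega_b$ be the point whose address repeats this occurrence forever. Thus $w(\omega_b)=0$.

We will need a supply of other points. Given a sequence $(\delta^n)$ in $\mathcal B$, let $c_n$ be the color of $(\delta_1^i,\delta_2^i)$ for the first $i\ge n$ with $\delta^i\ne0$, or a fixed color if there is no such $i$. The letters $p_{c_n}$ and the occurrences (P) form an address with the given digits. We call its point the {\em free point} of $(\delta^n)$. It depends continuously on the sequence, at every sequence with infinitely many non-zero terms. Taking $\delta_3^n=0$ for all $n$, we obtain for each $z\in\Z_2^2$ a free point with $w=(z,0)$. If $z\ne0$, this point has $x_0=p_{\col(z)}$.

\begin{lemma}\label{w} The function $\tilde w(x):=w(x)+\nu^-(x_0)$ satisfies $\tilde w(Sx)-\tilde w(x)=\nu(x_0)$. If $w_1(x)\in\Z$ then $w_3(x)\in\Z$. If $w_1(x),w_2(x)\in\Z$ then $x$ lies in the orbit of one of the four points $\omega_b$.
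\end{lemma}
\begin{proof} The definition of the digits gives $\tilde w(x)=o+\sum_{i<j_0}\nu(\phi(a_1)_i)+\mu\tilde w(x^1)$. So $\Delta(x):=\tilde w(Sx)-\tilde w(x)-\nu(x_0)$ vanishes if $j_0<\lambda-1$, and equals $\mu\Delta(x^1)$ if $j_0=\lambda-1$. Hence $\Delta$ is divisible by every power of $\mu$, and is zero.

Suppose that $w_1(x)\in\Z$. By (b) and Lemma \ref{digits}, $\delta_1^n=0$ for large $n$. By (c), from some level on the occurrences in the address are all of type (P), or all of type (G), or all moving letters with digit $(0,-3,0)$. In each case $\delta_3^n=0$ for large $n$; for (G) this is because edges with $\xi\ne0$ lie on no cycle. So $w_3(x)\in\Z$.

If also $w_2(x)\in\Z$ then $\delta^n=0$ for large $n$. This rules out the third case, and in the first two the address eventually agrees with that of some $\omega_b$. So $x$ and $\omega_b$ are both shifts of $\phi^n(\omega_b)$.
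\end{proof}

\begin{lemma}\label{affine} Let $g:X\to H$ be a walk. For some $n$, the walk $g\phi^n$ is equivalent to a walk $g'$ with $\pi g'=Lw+z_0$, where $L$ is a $2\times3$ integer matrix and $z_0\in\Z_2^2$.
\end{lemma}
\begin{proof} Let $G:=\pi g$, so that $G\circ S-G$ is the step $f$ of $g$. The difference $G(\phi^nSx)-G(\phi^nx)$ is the sum of $f$ over the block $\phi^n(x_0)$. That block is flanked on both sides by $\phi^{n-1}(*)$, so for large $n$ the sum is a function $\sigma_n(x_0)\in\Z^2$ of the letter alone. Also $\phi^nx$ and $\phi^nSx$ agree on ever larger neighborhoods of the origin, so $\sigma_n\to0$ in $\Z_2^2$.

By (a), for a fixed large $n$,
$$\sigma_n(a)=\sum_b\Big(M_b+\frac\mu2\langle\nu(a),\nu(b)\rangle\Big)\sigma_{n-1}(b)=u+L\nu(a),$$
with $u\in\Z^2$ and $L$ an integer matrix. It follows that $\sigma_{n+i}(a)=\lambda^iu+\mu^iL\nu(a)$. Since $\lambda$ is odd, $u=0$. By Lemma \ref{w}, the functions $G\phi^n$ and $L\tilde w$ have the same increments, so by minimality they differ by a constant $z_0$. Take $g'(x):=S^{-L\nu^-(x_0)}g(\phi^nx)$.
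\end{proof}

For $t\in\Q$ let $L_t(z_1,z_2,z_3):=(z_1,z_2-tz_3)$.

\medskip
\noindent{\em Proof of Theorem \ref{undecidable}}. We first treat $d=1$, with $\Omega:=\Omega_\phi$. Clearly (iii) implies (ii).

\smallskip
{\em {\rm(i)} implies {\rm(iii)}.} Take $t$ as in Lemma \ref{automaton}, with the parity property, and let $G:=L_tw$. The free points show that $G$ maps onto $\Z_2^2$. By Lemma \ref{w}, $G\circ S-G$ is a locally constant function with values in $\Z^2$. By the same lemma, $G^{-1}(\Z^2)$ is the union of the orbits of the four points $\omega_b$. We claim that $\col G$ is constant, wherever it is defined, on the neighborhood $\{x:x_0=b\}$ of $\omega_b$.

Let $b=p_c$, and let $n$ be the first level at which $x$ has a non-zero digit. Then $a_n=p_c$, and by (P) and (H) the pair $(\delta_1^n,\delta_2^n)$ has color $c$ and is not divisible by $\mu$. Since $\mu\mid t$, we have $G(x)\equiv\mu^n(\delta_1^n,\delta_2^n)\pmod{\mu^{n+1}}$. So the color is $c$.

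Let $b=\iota$. We show that the color is $(0,1)$. This is clear if $w_1(x)=0$. Otherwise let $n$ be the first level with $\delta_1^n\ne0$. Below level $n$ the address follows a path $P$ from $\iota$, and at level $n$ the state $a_n$ is at its home. We have
$$G(x)\equiv\big(\mu^n\delta_1^n,\ \eta(P)-t\,\xi(P)+\mu^n\delta_2^n\big)\pmod{\mu^{n+1}}.$$
If $P$ is not $t$-consistent, the second entry has smaller valuation than the first. If $P$ is $t$-consistent, then $a_n\ne\err$, so $(\delta_1^n,\delta_2^n)=(-2,1)$, and the parity property gives $\mu^{-n}G(x)\equiv(0,1)\pmod2$. This proves the claim.

Fix $m\in\Z^2$. The function $\col(G+m)$ is defined and locally constant off a countable closed subset of $X$. If $G(x)+m=0$ then $x=S^i\omega_b$ for some $i$ and $b$, and $G+m=G\circ S^{-i}$ near $x$. So, by the claim, $\col(G+m)$ has a limit at every point, and it extends to a continuous function $x\mapsto g(x)_m$. These functions define a continuous $g:X\to H$ with $\pi g=G$.

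On the dense set where $G\notin\Z^2$, the value of $G$ determines that of $g$. By continuity it follows that $g$ is a walk. It follows in the same way from $w(\phi x)=\delta(x_0,0)+\mu w(x)$ that $g\phi\sim\psi^rg$. The image of $g$ is closed and contains every point of $H$ over $\Z_2^2\setminus\Z^2$, so $g$ is onto. Lemmas \ref{walks} and \ref{straighten} now give (iii).

\smallskip
{\em {\rm(ii)} implies {\rm(i)}.} Let $g$ represent a surjection, and put $G:=\pi g$. Every orbit of $\Omega_H$ meets the image, so
\begin{equation}\label{cover}
G(X)+\Z^2=\Z_2^2.
\end{equation}
This is the only consequence of surjectivity that we use. It persists when $g$ is replaced by a walk equivalent to $g\phi^n$, so by Lemma \ref{affine} we may assume that $G=Lw+z_0$. By \eqref{cover} and Baire's theorem, $G(X)$ has interior points. In particular $L$ has rank two. Let $l_1,l_2,l_3$ be its columns. The continuity of $g$ enters through the following fact.
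\begin{itemize}
\item[($*$)] If $G(x)\in\Z^2$, then $\col(G(x')-G(x))$ is the same for all $x'$ near $x$ with $G(x')\ne G(x)$.
\end{itemize}
Indeed, this color is the letter of $g(x')$ at the position $-G(x)$.

{\em Step 1: $l_2$ and $l_3$ are dependent.} Consider the free points with $\delta_1^n=1$ for all $n$. On these $w_1$ is constant, and they are parametrized continuously by $(w_2,w_3)\in\Z_2^2$. If $l_2$ and $l_3$ were independent, $G$ would be an open map of this parameter. It would take a value in the dense set $\Z^2$, and all three colors would occur nearby, contrary to ($*$).

{\em Step 2: $L=UL_t$, with $U:=(l_1\ l_2)$ non-singular and $t\in\Q$.} By Step 1 and the rank of $L$, it is enough to show that $l_2\ne0$. If $l_2=0$ then $G$ is an invertible affine function of $(w_1,w_3)$, so the set of values of $(w_1,w_3)$ has interior points. It then meets the dense set $(0,\zeta)+\Z^2$, for any $\zeta\in\Z_2\setminus\Z$. This contradicts Lemma \ref{w}.

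{\em Step 3: we may take $z_0=0$, and then $z\in\Z_2^2$ and $Uz\in\Z^2$ imply $z\in\Z^2$.} On the free points with $w=(z,0)$ we have $G=Uz+z_0$. This is an open map of $z$, so it takes a value in $\Z^2$. The free point depends continuously on $z$ at each $z\notin\Z^2$. So, by ($*$), $Uz+z_0\in\Z^2$ is possible only for $z\in\Z^2$. Hence $z_0\in\Z^2$, and we replace $g$ by $S^{-z_0}g$.

Now $G(\omega_b)=0$. Let $W_b:=\{w(x):x_0=b\}$. The points whose address agrees with that of $\omega_b$ for $n$ levels, with $a_n=b$, form a small neighborhood of $\omega_b$, and its image under $w$ is $\mu^nW_b$. So ($*$) shows that $\col$ is constant on $L(W_b)\setminus\{0\}$, for each of the four letters $b$.

{\em Step 4: $\col$ is constant on each set $L_t(W_b)\setminus\{0\}$.} The set $W_{p_c}$ contains $(z,0)$ for every $z\in\Z_2^2$ of color $c$. So $U$ maps each color class into a single class. Scalars and elements of $GL_2(\Z_2)$ permute the classes. By the Smith normal form, $U$ is a scalar multiple of $U_1\operatorname{diag}(1,m)U_2$ with $U_1,U_2\in GL_2(\Z)$ and $m$ a non-zero integer, and $\operatorname{diag}(1,m)$ also maps each class into a single class. If $m$ were even, the vectors $(0,1)$ and $(m,1)$ would have the same color while their images $(0,m)$ and $(m,m)$ do not. So $m$ is odd and $U$ permutes the classes, which proves the assertion.

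{\em Step 5: $t\in\mu\Z$.} For $c=(1,0)$ the set $W_{p_c}$ contains $(\mu/2,0,0)$ and $(\mu/2,0,1)$, the values of $w$ at two free points with a single non-zero digit. By Step 4, $(\mu/2,-t)$ has color $(1,0)$, so $t\in\mu\Z_2$. Also $U(0,-t)=l_3\in\Z^2$, so $t\in\Z$ by Step 3.

{\em Step 6: no $t$-consistent path ends at $\err$.} If the address of $x$ begins with $\iota$ at its home, then $L_tw(x)\equiv(-2,1)\pmod\mu$, which has color $(0,1)$. Suppose that a $t$-consistent path $P$ of length $n$ ends at $\err$. Take $x'$ whose address follows $P$ and then has $\err$ at its home. Then $x'_0=\iota$. The first entry of $L_tw(x')$ is $\mu^n$ times a unit, and the second is divisible by $\mu^n$. So its color is not $(0,1)$, contrary to Step 4.

By Lemma \ref{automaton}, the machine halts on $v$.

\smallskip
{\em Higher dimensions.} Let $\phi'$ be the substitution of length $\lambda$ given by $0\mapsto0010\cdots0$ and $1\mapsto0100\cdots0$. It is primitive and proper. It is non-periodic, since the words $(\phi')^n(0)$ and $(\phi')^n(1)$ differ but have arbitrarily long common prefixes. The product $\phi\times\phi'\times\cdots\times\phi'$ is a primitive, non-periodic substitution on $d$-cubes that is self-similar with factor $\lambda$. Its tiling space is $\Omega:=\Omega_\phi\times\Omega_{\phi'}^{d-1}$. Composing with the projection to $\Omega_\phi$ shows that (i) implies (iii), and hence (ii).

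For the converse, associate to $[y,v]\in\Omega_H$ the coset $\pi(y)+\Z^2$. The words $\phi'(0)$ and $\phi'(1)$ have the same letter counts, so the proof of Lemma \ref{affine} applies to $\phi'$ with $\nu=0$. It shows that the coset is constant on the image of any map $\Omega_{\phi'}\to\Omega_H$. Thus, if $h:\Omega\to\Omega_H$ is onto, the coset of $h(T_1,\ldots,T_d)$ depends only on $T_1$. The restriction of $h$ to a slice $\Omega_\phi\times\{\mathrm{point}\}$ therefore satisfies \eqref{cover}, and the machine halts.
\hspace{\stretch{1}} $\square$

\medskip
The construction also shows that the finiteness statement of Theorem \ref{rigidity} fails for the half-hex. If the machine halts, each large tape length $N$ gives a different $t$, and so a surjection $\Omega_\phi\to\Omega_H$. Its displacement over $\phi^n(a)$ is $\mu^nL_t\nu(a)$, up to a bounded error. The matrix $L_t$ is therefore a homotopy invariant, by Lemma \ref{walks}. Composition with $\Phi$ or $\Psi$ only multiplies it by a scalar, and no two of the matrices $L_t$ are proportional.

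\end{document}
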